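\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem*{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Trapped Complex Zeros and Rational Solutions of Schr\"odinger-Burgers Equations with Variable Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct rational solutions of the Schr\"odinger-Burgers equation, with arbitrary time dependent mass and frequency, in which a positive proportion of the poles never reaches the real axis. These poles are the complex zeros of a finite superposition of oscillator states. The solutions exist for every sufficiently large number of poles, are stable under small changes of the coefficients, and their initial wave functions are dense in $L^2(\mathbb R)$. This disproves the conjecture of Cerf, Wassner, Davis, Arzani and Chabaud that each zero of a wave function of finite stellar rank becomes real under some phase shift. In particular, we describe the motion of such poles in the Caldirola-Kanai model. An explicit example also disproves the second conjecture of these authors, on the number of real zeros.
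\end{abstract}

\section{Introduction}

The Madelung representation, \cite{Madelung}, describes a wave function as a fluid, whose complex velocity satisfies a Burgers equation with imaginary viscosity. As in the Cole-Hopf transformation, \cite{Cole}, \cite{Hopf}, each zero of the linear solution is a pole of the nonlinear one. The poles move in the complex plane as a Calogero-Moser system, \cite{Chood}, \cite{Calogero}, and a singularity is seen in physical space when one of them becomes real; see \cite{PS} for the heat equation. B\"uy\"uka\c{s}{\i}k and Pashaev, \cite{BP}, developed this correspondence for oscillators with variable mass and frequency. They found the motion of the poles when the initial state is one Hermite function. In that case all poles are real at all times.

Superpositions were studied by Cerf, Wassner, Davis, Arzani and Chabaud, \cite{Cerf}. A polynomial of degree $r$ times a Gaussian is said to have stellar rank $r$, \cite{CMG}, and evolution by the standard oscillator is called a phase shift. It is shown in \cite{Cerf} that all $r$ zeros visit the real axis if they are initially far apart. At least one does so if the zeros are simple and the two half-planes contain different numbers of them. From these results and numerical evidence the authors conjectured that, for any state of finite stellar rank, \emph{each zero becomes real under some phase shift}. The question has practical interest, since real zeros can be detected by measuring a single quadrature, \cite{Wassner}.

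In this work we show that the conjecture is false, and that it can fail for a positive proportion of the zeros at once. There is a constant $\kappa>0$ such that, for every large $r$, an open set of states of rank $r$ has at least $\kappa r$ zeros which stay in the upper half-plane forever. Such states exist arbitrarily close to any given state. We first obtain one closed orbit of zeros for the free Schr\"odinger equation, by reconnecting two moving zeros at their collisions. Then we place many copies of this orbit in a superposition of high Hermite functions. The result passes to the Schr\"odinger-Burgers equation with any variable parameters. Finally, we discuss the Caldirola-Kanai model and disprove a second conjecture of \cite{Cerf}, that widely separated zeros meet the real axis exactly $2r$ times per period.

\section{The Schr\"odinger Equation and its Complex Velocity}

\subsection{Reduction to the Standard Oscillator}

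Let $\mu(t)>0$ be continuously differentiable and $\omega^2(t)$ be real and continuous. We consider
\begin{equation}\label{schr}
i\hbar\Psi_t=-\frac{\hbar^2}{2\mu(t)}\Psi_{qq}+\frac{\mu(t)\omega^2(t)}{2}q^2\Psi .
\end{equation}
Fix a length $\ell>0$ and let $\zeta(t)$ solve the classical problem
\begin{equation}\label{clas}
\ddot\zeta+\frac{\dot\mu}{\mu}\dot\zeta+\omega^2\zeta=0,\qquad
\zeta(t_0)=\ell,\quad \dot\zeta(t_0)=\frac{i\hbar}{\mu(t_0)\ell}.
\end{equation}
Since $\mu\Im(\bar\zeta\dot\zeta)=\hbar$, we can write $\zeta=\sigma e^{i\theta}$ with $\sigma>0$ and $\theta(t_0)=0$. Then
$$
\dot\theta=\frac{\hbar}{\mu\sigma^2},\qquad
\frac{d}{dt}(\mu\dot\sigma)+\mu\omega^2\sigma=\frac{\hbar^2}{\mu\sigma^3}.
$$
By these relations, the well known substitution (see \cite{LR})
\begin{equation}\label{lens}
\Psi(q,t)=\sigma^{-1/2}\exp\left(\frac{i\mu\dot\sigma}{2\hbar\sigma}q^2\right)\Phi\left(\frac q\sigma,\theta\right)
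\end{equation}
turns (\ref{schr}) into $i\Phi_\theta=\frac12(-\Phi_{yy}+y^2\Phi)$. We use the solutions
\begin{equation}\label{Phi}
\Phi(y,\theta)=\sum_{n=0}^r c_nh_n(y)e^{-i(n+1/2)\theta},\qquad c_r\neq0,
\end{equation}
where $h_n(y)=(2^nn!\sqrt\pi)^{-1/2}H_n(y)e^{-y^2/2}$. They have stellar rank $r$, and $\theta$ is the angle of the phase shift. For each $\theta$ there are $r$ complex zeros $y_1(\theta),\dots,y_r(\theta)$, counted with multiplicity.

\subsection{Zeros and Poles}

Away from the zeros of $\Psi$, the complex velocity $V=-(i\hbar/\mu)\Psi_q/\Psi$ satisfies the Schr\"odinger-Burgers equation, \cite{BP},
\begin{equation}\label{burgers}
V_t+\frac{\dot\mu}{\mu}V+VV_q+\omega^2q=\frac{i\hbar}{2\mu}V_{qq}.
\end{equation}
For real $q$, the Madelung fluid has density $|\Psi|^2$ and velocity $\Re V$. The states (\ref{Phi}) give the rational solutions
\begin{equation}\label{rational}
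V=\left(\frac{\dot\sigma}{\sigma}+\frac{i\hbar}{\mu\sigma^2}\right)q-\frac{i\hbar}{\mu}\sum_{l=1}^r\frac1{q-q_l(t)},
\qquad q_l(t)=\sigma(t)\,y_l(\theta(t)).
\end{equation}

By a \emph{trapped zero} we mean a continuous $2\pi$-periodic function $y(\theta)$ such that, for every real $\theta$, the point $y(\theta)$ is a simple zero of $\Phi(\cdot,\theta)$ and $\Im y(\theta)>0$. Such a zero never meets another one, so there is no ambiguity in following it in time. One trapped zero is enough to contradict the conjecture.

\section{A Trapped Zero for the Free Equation}

On short scales, a superposition of high Hermite functions is described by standing waves of the free equation $iu_s+u_{xx}=0$. We therefore treat this equation first, with complex $x$ and real time $s$.

\begin{proposition}
There are an integer $K$, complex numbers $a_k$ and real numbers $\varphi_k$ such that
\begin{equation}\label{model}
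u(x,s)=\sum_{k=1}^K a_k\cos(\sqrt k\,x+\varphi_k)\,e^{-iks}
\end{equation}
has a continuous $2\pi$-periodic curve $x(s)$ of simple zeros with $\Im x(s)>0$.
\end{proposition}

The proof occupies this section. We find an odd solution in which one zero leaves the fixed zero $x=0$, travels in the upper half-plane, and returns. A small even perturbation then lifts the fixed zero during the rest of the period and joins the two pieces.

\subsection{Odd Solutions with a Returning Zero}

For an entire function $g$ put
\begin{equation}\label{W}
W_g(Y,s)=\sum_{j=0}^\infty\frac{(-i)^jg^{(j)}(s)}{(2j+1)!}\,Y^j .
\end{equation}
By Cauchy's estimates, $W_g$ is entire and depends continuously on $g$ for locally uniform convergence. The function $xW_g(x^2,s)$ is an odd solution of the free equation. For $g=e^{-iEs}$, $E>0$, it equals $E^{-1/2}\sin(\sqrt E\,x)e^{-iEs}$.

If $s_*$ is a simple zero of $g$, the linear part of $W_g$ at $(0,s_*)$ is $g'(s_*)(s-s_*-iY/6)$. Hence near this point
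\begin{equation}\label{factor}
W_g(Y,s)=\bigl(s-s_*-\tau(Y)\bigr)U(Y,s),\qquad \tau(Y)=\frac{iY}{6}+O(Y^2),
\end{equation}
with $\tau$ and $U$ holomorphic and $U(0,s_*)=g'(s_*)\neq0$.

\begin{lemma}
There are $T>0$, $P>2T$ and
$$g(s)=\sum_{k=1}^{K_0}b_ke^{-ik\nu s},\qquad \nu=2\pi/P,$$
with the following properties.

(i) The real zeros of $g$ are the points $\pm T+P\mathbb Z$, and they are simple.

(ii) There is a continuous curve $Y(s)$, $|s|\le T$, of simple zeros of $W_g(\cdot,s)$, with $Y(\pm T)=0$ and $Y(s)\notin[0,\infty)$ for $|s|<T$.
\end{lemma}

\begin{proof}
We begin with the nonperiodic function $g_0(s)=(s^2-T^2)e^{is}$. From (\ref{W}) we get $W_{g_0}=e^{is}B$, where
$$
B(Y,s)=(s^2-T^2)C(Y)-2isYC'(Y)-Y^2C''(Y),\qquad C(Y)=\frac{\sinh\sqrt Y}{\sqrt Y}.
$$
The Taylor coefficients of $C$ are positive, so
\begin{equation}\label{negative}
\Re B(Y,s)<0\qquad\text{for } Y\ge0,\ |s|<T .
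\end{equation}

Let $D$ be the image of the rectangle $|\Re\lambda|<5\pi/4$, $|\Im\lambda|<2$ under $Y=-\lambda^2$. It is a Jordan domain containing $0$. In its closure $C=\sin\lambda/\lambda$ has only the simple zero $Y=-\pi^2\in D$. We claim that
$$M(Y)=2YC'(Y)/C(Y)=\lambda\cot\lambda-1$$
has positive real part on $\partial D$. Indeed, for $\lambda=a+ib$,
$$
\Re(\lambda\cot\lambda)=\frac{a\sin2a+b\sinh2b}{\cosh2b-\cos2a}.
$$
If $|b|=2$, the numerator exceeds $50$ and the denominator is less than $29$. If $|a|=5\pi/4$, we need $5\pi/4+b\sinh2b>\cosh2b$. For $|b|\le1$ this follows from $\cosh2<5\pi/4$, and for $|b|\ge1$ from $\sinh2|b|+1>\cosh2b$.

It follows that $\alpha_1-i\alpha_2M\ne0$ on $\partial D$ for every real pair $(\alpha_1,\alpha_2)\neq(0,0)$. By compactness, its modulus is at least $m(|\alpha_1|+|\alpha_2|)$ for some $m>0$. Its winding number along $\partial D$ is zero, as one sees by deforming the pair to $(1,0)$. Now
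$$
B/C=(s^2-T^2-isM)-Y^2C''/C,
$$
and $|s^2-T^2|+|s|\ge T$ when $T\ge1$ and $|s|\le T$. Fix $T\geq 1$ with $mT>\max_{\partial D}|Y^2C''/C|$. Then $B/C$ does not vanish on $\partial D$ and has winding number zero. Thus $B(\cdot,s)$ has exactly one zero $Y(s)$ in $D$, counted with multiplicity, for each $|s|\le T$. Since $B(0,\pm T)=0$, we have $Y(\pm T)=0$. Together with (\ref{negative}), this proves (ii) for $g_0$.

Property (ii) holds also for every entire $g$ close enough to $g_0$ with $g(\pm T)=0$. Indeed, by Rouch\'e's theorem $W_g$ still has exactly one zero in $D$, namely
$$
Y(s)=\frac1{2\pi i}\oint_{\partial D}Y\,\frac{\partial_YW_g}{W_g}\,dY ,
$$
and this curve is close to the previous one in $C^1[-T,T]$. We still have $Y(\pm T)=0$, and $Y'(\pm T)=-6i$ by (\ref{factor}). So $\Im Y'<0$ on fixed neighbourhoods of the end points, which gives $\Im Y(s)\ne0$ there for $s\neq\pm T$. On the remaining compact interval the original curve has positive distance from $[0,\infty)$, and so does the new one.

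Finally, let $z(s)=(1-e^{-i\nu s})/(i\nu)$, which tends to $s$ locally uniformly as $\nu\to0$, and put
$$
g(s)=e^{-i\nu s}\,\bigl(z(s)-z(T)\bigr)\bigl(z(s)-z(-T)\bigr)\,p(z(s)).
$$
Take for $p$ a sufficiently long Taylor polynomial of $e^{is}$, and then take $\nu<\pi/T$ sufficiently small. Then $g$ has the required form, vanishes at $\pm T$, and is close enough to $g_0$. The set $z(\mathbb R)$ is a circle. An arbitrarily small change of $p$ moves its roots off this circle, which gives (i).
\end{proof}

The last step, where positive frequencies imitate a negative one on a finite interval, is an instance of superoscillation, \cite{Berry}.

With $g$ from the Lemma we set
$$
u_0(x,s)=xW_g(x^2,s)=\sum_{k=1}^{K_0}b_k\frac{\sin(\sqrt{k\nu}\,x)}{\sqrt{k\nu}}\,e^{-ik\nu s}.
$$
For $|s|<T$ let $x_e(s)$ be the square root of $Y(s)$ in the upper half-plane. It is a continuous curve of simple zeros of $u_0$ and tends to $0$ at both ends. Since $Y'(\pm T)=-6i$,
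\begin{equation}\label{angles}
\lim_{s\uparrow T}\arg x_e(s)=\frac\pi4,\qquad
\lim_{s\downarrow -T}\arg x_e(s)=\frac{3\pi}4 .
\end{equation}

\subsection{Lifting the Fixed Zero}

The function
$$G(s)=\frac{g(s)}{(s-T)(P-T-s)}$$
extends to a continuous function without zeros on $J=[T,P-T]$. The map $w=e^{-i\nu s}$ sends $J$ homeomorphically onto a proper arc of the unit circle. By Mergelyan's theorem, \cite[Theorem 20.5]{Rudin}, every continuous function on such an arc is a uniform limit of polynomials in $w$. Applying this to $-iGw^{-K_0-1}$, we find
\begin{equation}\label{f}
f(s)=\sum_{k=K_0+1}^{K}d_ke^{-ik\nu s}\qquad\text{with}\qquad \left|\frac fG+i\right|<\frac12\ \text{ on }J .
\end{equation}
For $\varepsilon>0$ define the $P$-periodic solution
\begin{equation}\label{ueps}
u_\varepsilon=u_0+\varepsilon \tilde u,\qquad
\tilde u(x,s)=\sum_{k=K_0+1}^{K}d_k\cos(\sqrt{k\nu}\,x)\,e^{-ik\nu s}.
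\end{equation}
No frequency occurs in both $u_0$ and $\tilde u$. Hence, in the variables $\sqrt\nu\,x$ and $\nu s$, the function $u_\varepsilon$ has the form (\ref{model}) with $\varphi_k\in\{0,-\pi/2\}$.

On any compact set of times where $g\ne0$, the implicit function theorem moves the zero $x=0$ to a simple zero
\begin{equation}\label{wall}
x_w(s)=-\varepsilon f(s)/g(s)+O(\varepsilon^2).
\end{equation}
By (\ref{f}), for small $\varepsilon$ it lies in the upper half-plane on any given compact subinterval of $(T,P-T)$.

\subsection{Passage through the Collisions}

It remains to join $x_e$ and $x_w$ near $s_*=T$ and $s_*=P-T$. Below, upper signs refer to $T$ and lower signs to $P-T$. By (\ref{factor}), near $(0,s_*)$ the equation $u_\varepsilon=0$ reads
\begin{equation}\label{local}
x\bigl(s-s_*-\tau(x^2)\bigr)+\varepsilon Q(x,s)=0,\qquad Q=\frac{\tilde u(x,s)}{U(x^2,s)} .
\end{equation}
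Here
$$Q(0,s_*)=\frac{f(s_*)}{g'(s_*)}=\pm\frac{f(s_*)}{(P-2T)G(s_*)}.$$
So by (\ref{f}) there is $\delta>0$ such that, for $|x|\le\delta$ and $|s-s_*|\le\delta$,
$$
Q=\mp i|Q|e^{i\beta},\qquad |Q|>0,\quad |\beta|<\pi/6 .
$$
In particular $x=0$ is not a root. For $x=|x|e^{i\alpha}\neq0$, divide (\ref{local}) by $x$ and take the imaginary part. Since $s$ is real, every root satisfies
\begin{equation}\label{imag}
|x|^3\bigl(\cos2\alpha+O(|x|^2)\bigr)\pm6\varepsilon|Q|\cos(\alpha-\beta)=0 ,
\end{equation}
where the error term does not depend on $\varepsilon$ or $s$. Decrease $\delta$ so that this error has modulus less than $1/2$ and $\tau$ is injective on $|Y|\le\delta^2$. Consider the sectors
$$
\Delta_+=\Bigl\{|x|\le\delta,\ \frac\pi6\le\alpha\le\frac{2\pi}3\Bigr\},\qquad
\Delta_-=\Bigl\{|x|\le\delta,\ \frac\pi3\le\alpha\le\frac{5\pi}6\Bigr\}.
$$
For the upper sign, both terms of (\ref{imag}) are positive at $\alpha=\pi/6$ and negative at $\alpha=2\pi/3$. For the lower sign, both are negative at $\alpha=\pi/3$ and positive at $\alpha=5\pi/6$. Thus there are no roots on the straight sides of $\Delta_\pm$.

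Choose $\eta>0$ smaller than $\delta$, $T$, $P/2-T$ and, for both collisions, $\min_{|Y|=\delta^2}|\tau(Y)|$. By (\ref{angles}) we may also assume that $x_e(T-\eta)$ is interior to $\Delta_+$ and $x_e(-T+\eta)$ is interior to $\Delta_-$. Then $u_0\neq0$ for $|x|=\delta$, $|s-s_*|\le\eta$, and the same holds for $u_\varepsilon$ when $\varepsilon$ is small. Therefore the number of zeros of $u_\varepsilon$ in $\Delta_\pm$ is constant for $|s-s_*|\le\eta$.

We count them at $s=s_*\mp\eta$. At this time the zeros of $u_0$ in $|x|\le\delta$ are the three simple zeros $x_e$, $-x_e$ and $0$, where $x_e$ is extended periodically. After a small perturbation, the first is still in the sector and the second is in the lower half-plane. By (\ref{local}), the third becomes
$$x_w=-i\varepsilon|Q|e^{i\beta}/\eta+O(\varepsilon^2),$$
with $Q$ taken at $x=0$, and this is also in the lower half-plane. So the sector contains exactly one zero during the whole passage. This zero is simple and depends continuously on $s$.

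At the other end, $s=s_*\pm\eta$, we have
$$x_w=i\varepsilon|Q|e^{i\beta}/\eta+O(\varepsilon^2).$$
For small $\varepsilon$ its argument lies in $(\pi/3,2\pi/3)$. Hence $x_w$ is the zero in the sector at that time.

Now fix a small $\varepsilon$ and follow, in this order,
\begin{enumerate}
\item the zero close to $x_e$ on $[-T+\eta,\,T-\eta]$,
\item the zero in $\Delta_+$ on $[T-\eta,\,T+\eta]$,
\item the zero $x_w$ of (\ref{wall}) on $[T+\eta,\,P-T-\eta]$,
\item the zero in $\Delta_-$ on $[P-T-\eta,\,P-T+\eta]$.
\end{enumerate}
These four arcs consist of simple zeros in the open upper half-plane. Each begins where the previous one ends, and the last ends where the first begins. After rescaling, this proves the Proposition.

\section{Trapped Poles of the Schr\"odinger-Burgers Equation}

We return to the oscillator and prove the main result.

\begin{theorem}
There is an absolute constant $\kappa>0$ with the following property. Let $\psi_0$ be any finite linear combination of Hermite functions. For every sufficiently large $r$ there is a nonempty open set of vectors $(c_0,\dots,c_r)\in\mathbb C^{r+1}$, $c_r\ne0$, for which the solution (\ref{Phi}) satisfies
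$$\|\Phi(\cdot,0)-\psi_0\|_{L^2}<e^{-\kappa r}$$
and has at least $\kappa r$ distinct trapped zeros. For each of them,
$$\Im y_l(\theta)\ge\kappa\, r^{-1/2}\qquad\text{for all }\theta\in\mathbb R .$$
\end{theorem}

\begin{proof}
\emph{a. Stability of the orbit.} Let $u$ and $x(s)$ be as in the Proposition. By compactness there is $d>0$ such that, for every $s$, we have $\Im x(s)\ge2d$ and $x(s)$ is the only zero of $u(\cdot,s)$ in the disc $|x-x(s)|\le d$. Choose $R>1$ so that all these discs lie in $|x|<R$. Let $\varepsilon_0>0$ be the minimum of $|u(x,s)|$ over $|x-x(s)|=d$, $s\in\mathbb R$.

Suppose that $w(x,s)$ is continuous, entire in $x$, and
\begin{equation}\label{rouche}
|w(x,s)-u(x,s)|<\varepsilon_0\qquad\text{for }|x|\le R,\ s\in\mathbb R .
\end{equation}
By Rouch\'e's theorem, $w(\cdot,s)$ has exactly one zero in $|x-x(s)|<d$. It is simple, continuous in $s$, and has imaginary part at least $d$. If $w$ has period $2\pi L$ for an integer $L$, then by uniqueness so does this zero.

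\emph{b. Hermite functions on a short scale.} Put $F_n=\pi^{1/2}(n/2)^{1/4}h_n$. The Plancherel-Rotach formula, \cite[Theorem 8.22.9]{Szego}, gives
\begin{equation}\label{PR}
F_n(y)=\Bigl(1-\frac{y^2}{2n+1}\Bigr)^{-1/4}\cos\Bigl(\int_0^y\sqrt{2n+1-p^2}\,dp-\frac{n\pi}2\Bigr)+O\Bigl(\frac1n\Bigr),
\end{equation}
uniformly for real $|y|\le\frac34\sqrt{2n+1}$. We use it with $n=kL$, $1\le k\le K$, where $L$ is a large integer, and
\begin{equation}\label{zoom}
y=\sqrt{2L}\,\xi+\frac{x}{\sqrt{2L}},\qquad \theta=\frac sL,\qquad 0\le\xi\le\frac12 .
\end{equation}
For $-1\le x\le1$ the argument of the cosine is $\Theta_k(\xi)+\sqrt{k-\xi^2}\,x+O(1/L)$, where
$$
\Theta_k(\xi)=2L\int_0^\xi\sqrt{k-p^2}\,dp+\frac12\arcsin\frac{\xi}{\sqrt k}-\frac{kL\pi}2 .
$$
Let $\delta\in(0,1/2)$ be a new small parameter. Call $\xi\in[\delta/2,\delta]$ \emph{admissible} if, for every $k\le K$, the number $\Theta_k(\xi)$ is within $\delta$ of $\varphi_k$ modulo $2\pi$. For admissible $\xi$,
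\begin{equation}\label{close}
F_{kL}(y)=\cos(\sqrt k\,x+\varphi_k)+O(\delta+1/L)
\end{equation}
on $-1\le x\le1$.

This estimate extends to the complex disc $|x|\le R$. Indeed, as a function of $x$, $F_{kL}$ satisfies
$$
F_{xx}+\Bigl(k+\frac1{2L}-\Bigl(\xi+\frac x{2L}\Bigr)^2\Bigr)F=0 ,
$$
and the coefficient is $k+O(\delta+1/L)$ on the disc. By Gronwall's inequality, the fundamental solutions normalized at $x=0$ differ there from $\cos\sqrt k\,x$ and $k^{-1/2}\sin\sqrt k\,x$ by $O(\delta+1/L)$. The coefficients of $F_{kL}$ in this basis are found, to the same accuracy, from (\ref{close}) at $x=0$ and $x=k^{-1/2}$. The implied constants depend only on $K$ and $R$.

We can therefore fix $\delta$ so that, for all large $L$ and all admissible $\xi$,
\begin{equation}\label{third}
\Bigl|\sum_{k=1}^Ka_kF_{kL}(y)e^{-ikL\theta}-u(x,s)\Bigr|<\frac{\varepsilon_0}3
\qquad\text{for }|x|\le R,\ s\in\mathbb R .
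\end{equation}

\emph{c. The number of admissible positions.} Let $(m_1,\dots,m_K)$ be a nonzero integer vector. The function $A(\xi)=\sum_km_k\sqrt{k-\xi^2}$ is not identically zero. For if $k$ is the least index with $m_k\ne0$, that term has a branch point at $\xi=\sqrt k$, where the other terms are regular. Being analytic, $A$ has finitely many zeros in $[\delta/2,\delta]$.

The derivative of $\sum_k m_k\Theta_k$ is $2LA$ plus a smooth function independent of $L$. Removing arbitrarily small neighbourhoods of the zeros of $A$ and integrating by parts on the rest, we obtain
$$
\int_{\delta/2}^{\delta}\exp\Bigl(i\sum_km_k\Theta_k(\xi)\Bigr)d\xi\longrightarrow0,\qquad L\to\infty .
$$
By Weyl's criterion, $(\Theta_1,\dots,\Theta_K)$ becomes uniformly distributed on the torus. So the measure of the admissible set tends to $(\delta/2)(\delta/\pi)^K>0$.

Choose a maximal family of admissible points $\xi_l$ with mutual distances at least $R/L$. The intervals of radius $R/L$ about them cover the admissible set. Hence for large $L$ there are at least $\kappa_1L$ such points, with an absolute constant $\kappa_1>0$. Under (\ref{zoom}) with $\xi=\xi_l$, the discs $|x|<R$ become pairwise disjoint discs in the $y$-plane.

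\emph{d. The state.} Let $\Phi_0$ be the oscillator solution with initial value $\psi_0$. Given a large $r$, put $L=\lfloor r/K\rfloor$ and
$$
\Phi(y,\theta)=\Phi_0(y,\theta)+e^{-\delta^2L/8}\sum_{k=1}^Ka_kF_{kL}(y)e^{-i(kL+1/2)\theta}.
$$
On each of the discs we have $|y|=O(\sqrt L)$ and $\Re (y^2)\ge\delta^2L/2-O(1)$. Thus $\Phi_0=O(L^Ne^{-\delta^2L/4})$ there, uniformly in $\theta$, for some $N$ depending on $\psi_0$. By (\ref{third}), for large $L$ the function
$$w=e^{\delta^2L/8}e^{i\theta/2}\Phi$$
differs from $u$ by less than $2\varepsilon_0/3$ on every disc.

Only $h_0,\dots,h_r$ occur in $\Phi$. So (\ref{rouche}) holds on all the discs for every coefficient vector in a neighbourhood of this one in $\mathbb C^{r+1}$. We keep the part of the neighbourhood where $c_r\neq0$. For each such vector $w$ has period $2\pi$ in $\theta$, that is $2\pi L$ in $s$. By step \emph{a}, each disc contains a trapped zero, with $\Im y\ge d/\sqrt{2L}$.

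There are at least $\kappa_1L$ discs. If the neighbourhood is small enough, the distance from $\Phi(\cdot,0)$ to $\psi_0$ is $O(L^{1/4}e^{-\delta^2L/8})$. Since $r/(2K)\le L\le r$, and $K,d,\delta,\kappa_1$ do not depend on $\psi_0$, all assertions hold with a sufficiently small absolute $\kappa$.
\end{proof}

Normalization does not move the zeros, and finite Hermite sums are dense in $L^2(\mathbb R)$. Hence the counterexamples to the conjecture of \cite{Cerf} are dense among all pure states. The order $r$ for the number of trapped zeros cannot be improved, since there are only $r$ zeros. The identity $\Phi(y,\theta+\pi)=-i\Phi(-y,\theta)$ gives equally many zeros which stay in the lower half-plane.

Using (\ref{lens}) and (\ref{rational}), we obtain the result for variable parameters.

\begin{corollary}
Let $\Psi(q,t_0)=\ell^{-1/2}\Phi(q/\ell,0)$ with $\Phi$ as in the Theorem. For every choice of $\mu(t)$ and $\omega(t)$, at least $\kappa r$ of the $r$ poles of the solution (\ref{rational}) of the Schr\"odinger-Burgers equation (\ref{burgers}) never collide with another pole and satisfy
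$$\Im q_l(t)\ge\kappa\,r^{-1/2}\sigma(t)>0\qquad\text{for all }t .$$
\end{corollary}

Note that the same initial wave function serves for all $\mu$ and $\omega$. The statement concerns these poles only; the remaining ones may reach the real axis.

\section{Exactly Solvable Models}

For the Caldirola-Kanai oscillator, \cite{Caldirola}, \cite{Kanai}, we have $\mu=e^{\gamma t}$, $\gamma>0$, $\omega=\omega_0$ and $t_0=0$. With $\ell=\sqrt{\hbar/\omega_0}$ and $\Omega^2=\omega_0^2-\gamma^2/4$, problem (\ref{clas}) has the solution
$$
\zeta(t)=\ell e^{-\gamma t/2}\Bigl(\cos\Omega t+\Bigl(\frac\gamma2+i\omega_0\Bigr)\frac{\sin\Omega t}{\Omega}\Bigr).
$$

\emph{a. Critical damping, $\Omega^2=0$.} This is the case treated in \cite{BP}. Here $\zeta=\ell e^{-\omega_0t}(1+\omega_0t+i\omega_0t)$, so $0\le\theta<\pi/4$ for $t\ge0$, and it is easy to keep poles off the axis. By the addition formula for Hermite polynomials,
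$$\Phi=H_r(y-ibe^{i\theta})\,e^{-y^2/2-i(r+1/2)\theta}$$
is of the form (\ref{Phi}). If $\chi_l$ are the zeros of $H_r$, the poles are
$$
q_l(t)=\ell e^{-\omega_0t}\Bigl(\chi_l\sqrt{(1+\omega_0t)^2+\omega_0^2t^2}-b\,\omega_0t+ib(1+\omega_0t)\Bigr).
$$
For $b=0$ these are the real poles of \cite{BP}. For $b>0$ they lie in the upper half-plane for all $t\ge0$. The zeros of $\Phi$ are not trapped, however. They are real at $\theta=\pi/2$, an angle which this motion does not reach.

\emph{b. Under damping, $\Omega^2>0$.} Now $\theta(t+\pi/\Omega)=\theta(t)+\pi$, so every phase shift occurs infinitely often. According to the conjecture, every pole of every solution (\ref{rational}) would reach the real axis. Instead, the poles of the Corollary satisfy
$$
q_l(t+2\pi/\Omega)=e^{-\pi\gamma/\Omega}q_l(t),
$$
and $\arg q_l(t)=\arg y_l(\theta(t))$ stays in a compact subinterval of $(0,\pi)$. As the density contracts to the origin, these poles approach it inside a fixed sector of the upper half-plane.

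\emph{c. Widely separated zeros.} It was also conjectured in \cite{Cerf} that, if the $r$ initial zeros are pairwise far enough apart, there are exactly $2r$ real zeros during a period $0\le\theta<2\pi$. Let $r\ge4$ be even, let $\varepsilon>0$ be small, and take
$$
\Phi=\bigl(y+\varepsilon e^{-i(r-1)\theta}H_r(y)\bigr)e^{-y^2/2-3i\theta/2}.
$$
As $\varepsilon\to0$, one zero is $-\varepsilon H_r(0)e^{-i(r-1)\theta}+O(\varepsilon^2)$. Rescaling $y$ by $\varepsilon^{-1/(r-1)}$ shows that the others are asymptotic to the roots of $2^r\varepsilon y^{r-1}=-e^{i(r-1)\theta}$. So all mutual distances tend to infinity, while the Gaussian factor stays fixed.

Since $H_r(0)\neq0$, a real zero is possible only when $e^{i(r-1)\theta}=\pm1$, which happens at $2(r-1)$ angles. At each of them the polynomial is real. As $r-1$ is odd, it has exactly two real zeros: the small one and one of the large ones. The total is $4r-4>2r$, so this conjecture fails too. The cause is a rapid rotation of the small zero, of the kind which the authors of \cite{Cerf} noted they could not exclude.

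\section{Conclusion}

We have shown that the zeros of a finite superposition of oscillator states need not visit the real axis. For every large rank, a positive proportion of them can move on closed orbits in the upper half-plane. This behaviour is stable and occurs arbitrarily close to any state. For the Schr\"odinger-Burgers equation it gives poles which never appear as singularities of the fluid, whatever the time dependence of the mass and frequency. In optical terms, these zeros contribute to the stellar rank but never become zeros of a quadrature distribution.

The construction uses approximation and equidistribution, and it gives no numerical value for $\kappa$ or for the rank at which trapping begins. The least rank with a trapped zero, and the largest possible proportion of such zeros, remain to be found.

\end{document}
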